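\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\xc}{xc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{\bf Isolating a Vertex beyond Total Unimodularity:\\
Excluded Lines and Polynomial Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

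\begin{document}
\maketitle

\begin{abstract}
Gurjar, Thierauf, and Vishnoi constructed $m^{O(\log m)}$ weight functions, with
weights at most $m^{O(\log m)}$, such that every $0/1$ polytope in $\R^m$ with
totally unimodular faces has a vertex isolated by one of them.
We improve this theorem in two ways.
First, we obtain the same bounds whenever the matroids of the faces and their duals
exclude a fixed line as a minor. This covers faces defined by matrices with bounded
subdeterminants or bounded circuit imbalance.
Second, for polytopes with totally unimodular constraints we lower the weights to
$O(m^{1+\varepsilon})$, for any fixed $\varepsilon>0$, with a larger but still
quasi-polynomial list. This result holds for every $0/1$ polytope of
quasi-polynomial extension complexity, whatever the coefficients of its description.
The first result rests on a polynomial bound on the number of near-shortest circuits,
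proved through VC dimension and without a decomposition theorem. The bound also holds
in every proper minor-closed class of binary matroids.
The second rests on an inequality that compares two pseudorandom perturbations of a
linear program.
\end{abstract}

\tableofcontents

\section{Introduction}

A weight function on a ground set of size $m$ \emph{isolates} a family of subsets if
exactly one member of the family has minimum weight. By the Isolation Lemma of
Mulmuley, Vazirani, and Vazirani~\cite{MVV87}, independent random weights from
$\{1,\dots,2m\}$ do this with probability at least $1/2$. The lemma supplies the
randomness in parallel algorithms for matching~\cite{MVV87} and in the unambiguous
simulation of nondeterministic logspace~\cite{RA00}. To derandomize it for a class of
families, one looks for a short explicit list of weight functions, with small weights,
that contains an isolating function for each family in the class. Some restriction on
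the class is unavoidable~\cite{CRS95,AM08}.

Lists of quasi-polynomial size with quasi-polynomial weights are known for bipartite
perfect matchings~\cite{FGT16}, matroid intersection~\cite{GT17}, general perfect
matchings~\cite{ST17}, and fractional matroid matchings~\cite{GOR24}.
The work closest to ours is that of Gurjar, Thierauf, and Vishnoi~\cite{GTV}.
They consider the convex hull $P(\B)$ of the indicator vectors of a family $\B$, and
assume that the affine span of each face is defined by a totally unimodular (TU)
matrix. For all such families they give one list of size $m^{O(\log m)}$ with weights
$m^{O(\log m)}$. Bipartite matching has recently been placed in NC~\cite{CGGRT26}, but
by an algebraic rank criterion and not by isolating weights. To our knowledge, the
bounds of~\cite{GTV} have remained the best known even for bipartite perfect matchings.
Better bounds are known in special cases, such as paths in layered
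digraphs~\cite{MP17} and families with few members~\cite{CRS95}.

The proof in~\cite{GTV} counts the circuits of a regular matroid whose size is less than
$3/2$ times the minimum. For a general factor $\alpha$, Gurjar and Vishnoi~\cite{GV}
proved the bound $m^{O(\alpha^2)}$. This was recently improved to $m^{O(\alpha)}$ by
Chandrasekaran, Chekuri, and Zhu~\cite{CCZ26} and to $(O(m))^{2\alpha}$ by
Streit~\cite{Str26}. This line of work is built on Seymour's decomposition theorem,
which ties it to regular matroids and their close relatives. No comparable
decomposition is known for matrices whose subdeterminants are bounded by a general
constant.

Our first result removes total unimodularity from the theorem of~\cite{GTV} and keeps
both of its bounds. It suffices that the matroid of each face, and its dual, has no long
line as a minor; see Theorem~\ref{thm:main}. In particular, the faces may be defined by
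\begin{itemize}
\item integer matrices with subdeterminants bounded by a constant,
\item real matrices of bounded circuit imbalance, or
\item integer matrices whose nonzero subdeterminants are, up to sign, powers of two.
\end{itemize}
The bounds stay quasi-polynomial if the subdeterminants or the imbalance are
polylogarithmic. For all these polytopes, including those with TU faces, a longer
quasi-polynomial list brings the weights down to $m^{O(\log m/\log\log m)}$.

The main ingredient is a bound on near-shortest circuits that depends only on how dense
the minors of a matroid and of its dual can be; see Theorem~\ref{thm:matroid}. Gurjar
and Vishnoi~\cite{GV} asked for such a bound in proper minor-closed classes of matroids
representable over a finite field. We obtain it for every prime field.

Our second result makes the weights \emph{polynomial}, and in fact almost as small as in
the randomized lemma. If $P(\B)$ is a projection of a polyhedron with quasi-polynomially
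many facets, then a quasi-polynomial list with weights $O(m^{1+\varepsilon})$ suffices;
see Theorem~\ref{thm:xc}. This includes every $0/1$ polytope given by TU constraints.
As far as we know, polynomial weights from a quasi-polynomial list are new already for
bipartite perfect matchings, and no quasi-polynomial isolation of any kind was known for
general $0/1$ polytopes with polynomially many facets. Both constructions are black-box:
they never look at the polytope.

We do not achieve a complete derandomization. The list in Theorem~\ref{thm:xc} is longer
than $m^{O(\log m)}$. That theorem also does not cover all polytopes with TU faces, since
some matroid polytopes have exponential extension complexity~\cite{Rot13}. It remains
open whether polynomial weights are possible for the whole class of
Theorem~\ref{thm:main}, and whether the lists can be made polynomial.

\section{Our Results}

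\subsection{Isolating a vertex in a polytope}

Throughout, $E$ is a set of size $m\ge2$ and $\B\subseteq 2^E$ is nonempty. We identify
$\R^E$ with $\R^m$. A vector $w\in\Z^m$ is \emph{isolating} for $\B$ if $\ip{w}{x}$ has a
unique minimizer over $P(\B)$. All lists below are constructed deterministically, in time
polynomial in $m$ and in their stated size.

For a matrix $A$, let $M(A)$ be the matroid of its columns. The \emph{line} $U_{2,\ell}$
is the matroid on $\ell$ elements whose independent sets are the sets of size at most
two. Further matroid notation is collected in Section~\ref{sec:matroids}.

\begin{definition}[Line-free matrix]
Let $\ell\ge4$. A real matrix $A$ is \emph{$\ell$-line-free} if neither $M(A)$ nor its
dual has $U_{2,\ell}$ as a minor.
\end{definition}

Here are the standard examples. Let $A$ be an integer matrix of rank $r$, and let $p$ be
a prime that divides no nonzero $r\times r$ subdeterminant. Reduction modulo $p$
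preserves the bases, so $M(A)$ is representable over $\GF(p)$, and so are its dual and
their minors. A line over $\GF(p)$ has at most $p+1$ points. Hence $A$ is
$(p+2)$-line-free. In particular:
\begin{itemize}
\item A TU matrix is $4$-line-free.
\item If all nonzero subdeterminants of $A$ have the form $\pm2^i$, then $A$ is
$5$-line-free.
\item If $A$ is \emph{$\Delta$-modular}, meaning that its $r\times r$ subdeterminants are
at most $\Delta$ in absolute value, then $A$ is $(2\Delta+2)$-line-free. Indeed, there is
a prime $p$ with $\Delta<p\le2\Delta$.
\end{itemize}
The \emph{circuit imbalance} $\kappa$ of a real matrix is the largest absolute ratio of
two nonzero entries in a minimal linear dependency of its columns. It is invariant under
duality and excludes lines of length $O(\kappa)$; see~\cite{DEPRS}. So such a matrix is
$O(\kappa)$-line-free.

\begin{theorem}[{\bf Main Result I: line-free faces}]\label{thm:main}
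Given integers $m$, $\ell\ge4$ and $2\le\alpha\le m$, one can construct a list of
\[
m^{(\ell\alpha)^{O(1)}\log m}
\quad\text{weight functions with nonnegative weights at most}\quad
m^{O(\log m/\log\alpha)}
\]
with the following property. Suppose that the affine span of every face $F$ of $P(\B)$
has the form $\{x\mid A_Fx=b_F\}$ with $A_F$ an $\ell$-line-free matrix. Then some
function in the list is isolating for $\B$.
\end{theorem}

For constant $\ell$ and $\alpha=2$, both bounds are $m^{O(\log m)}$. The case $\ell=4$
already contains the main theorem of~\cite{GTV}. The choice $\alpha\approx\log m$ gives
weights $m^{O(\log m/\log\log m)}$ with a quasi-polynomial list.

A small polytope that is covered with $\ell=5$ but not by~\cite{GTV} is the following.
Take the $3\times7$ matrix of all nonzero $0/1$ columns, and the tetrahedron spanned by
its rows and the origin. The matrix represents the non-Fano matroid, which is ternary but
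not regular. The proper faces are $0/1$ simplices of dimension at most two, and these
are defined by TU matrices.

Our second theorem makes no assumption on minors or coefficients. The \emph{extension
complexity} $\xc(P)$ is the least number of inequalities in a real linear system with
\begin{equation}\label{eq:ef}
P=\{x\mid \exists y:\ Cx+Dy\ge b,\ \ C'x+D'y=b'\}.
\end{equation}

\begin{theorem}[{\bf Main Result II: polynomial weights}]\label{thm:xc}
Fix $\varepsilon>0$. Given $m$ and $N\ge1$, let $\tau=\log_2(2mN)$. One can construct a
list of
\[
2^{O(\tau^{3+4/\varepsilon}\log^2m)}
\quad\text{weight functions with positive weights at most}\quad
O(m^{1+\varepsilon}\tau^{2+4/\varepsilon})
\]
such that, for every $\B$ with $\xc(P(\B))\le N$, at least half of the entries of the
list are isolating for $\B$. The hidden constants depend only on $\varepsilon$.
\end{theorem}

For quasi-polynomial $N$, applying the theorem with $\varepsilon/2$ gives weights
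$O(m^{1+\varepsilon})$ and a quasi-polynomial list. For polynomial $N$, the choice
$\varepsilon=4$ gives polynomial weights and a list of size $2^{O(\log^6m)}$.

A TU matrix with $m$ columns has $O(m^2)$ distinct rows~\cite{Hel57}. So $N=O(m^2)$
covers all $0/1$ polytopes $\{x\mid Ax\le b\}$ with $A$ totally unimodular, among them the
matching, vertex cover and independent set polytopes of bipartite graphs. Polynomial $N$
also covers the common bases of two regular matroids, by~\cite{AF22} and the matroid
intersection theorem.

\subsection{Sparse vectors in spaces associated to polytopes}

As in~\cite{GTV}, we prove Theorem~\ref{thm:main} by studying the vectors parallel to a
face. In our setting a minimal integral dependency can have very large entries. We
therefore measure a vector by its support and not by its norm.

For a face $F$, let $V_F$ be the span of $\{x-y\mid x,y\in F\}$. For a subspace
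$V\subseteq\R^m$, let $g(V)$ be the least support size of a nonzero vector in $V$, with
$g(\{0\})=\infty$. Put
\[
V[S]=\{v\in V\mid\supp(v)\subseteq S\},\qquad
\cS_\alpha(V)=\{\supp(v)\mid v\in V,\ |\supp(v)|\le\alpha\, g(V)\}.
\]

\begin{definition}[Thin subspace]
A subspace $V\subseteq\R^m$ is \emph{$(\alpha,d)$-thin} if $|\cS_\alpha(V)|\le m^d$ and
$\dim V[S]\le d$ for all $S\in\cS_\alpha(V)$.
\end{definition}

\begin{theorem}[{\bf Isolation via sparse vectors}]\label{thm:isolation}
Given integers $m$, $d\ge1$ and $2\le\alpha\le m$, one can construct a list of
$m^{O(d^2\log m/\log\alpha)}$ weight functions with nonnegative weights at most
$m^{O(\log m/\log\alpha)}$ such that the following holds. If $V_F$ is $(\alpha,d)$-thin
for every face $F$ of $P(\B)$, then some function in the list is isolating for $\B$.
\end{theorem}

The next theorem verifies the hypothesis. Its second part extends the lattice theorem
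of~\cite{GTV} from $\Delta=1$ to every constant $\Delta$.

\begin{theorem}[Sparse vectors in line-free kernels]\label{thm:kernel}
Let $A$ be a real matrix with $m$ columns and nonzero kernel, and let $\alpha\ge2$.
\begin{enumerate}
\item If $A$ is $\ell$-line-free, then $\ker A$ is $(\alpha,d)$-thin with
$d=(\ell\alpha)^{O(1)}$.
\item Let $A$ be integral and $\Delta$-modular, and let $\lambda$ be the least
$\ell_1$-norm of a nonzero vector in the lattice $\ker A\cap\Z^m$. Then the lattice has
at most $m^{(\Delta\alpha)^{O(1)}}$ vectors of $\ell_1$-norm at most $\alpha\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each face, $V_F=\ker A_F$. This space is $(\alpha,d)$-thin with
$d=(\ell\alpha)^{O(1)}$: trivially if it is zero, and by Theorem~\ref{thm:kernel}
otherwise. Now apply Theorem~\ref{thm:isolation}.
\end{proof}

\subsection{Near-shortest circuits in matroids of polynomial growth}

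We derive Theorem~\ref{thm:kernel} from a statement about arbitrary matroids. A set is
\emph{cyclic} if it is a union of circuits. The \emph{nullity} of a set $S$ is
$\nu(S)=|S|-\rank(S)$.

\begin{definition}[Growth]
Let $a\ge2$ and $c\ge1$. A matroid $M$ has \emph{growth $(a,c)$} if, for every $k$, each
simple rank-$k$ minor of $M$ or of its dual has at most $ak^c$ elements.
\end{definition}

\begin{theorem}[Near-shortest circuits under polynomial growth]\label{thm:matroid}
For each $c\ge1$ there is a constant $\gamma$ with the following property. Let $M$ be a
matroid on $E$ with growth $(a,c)$, and let $w\colon E\to\R_{\ge0}$. Suppose that every
circuit has weight at least $r>0$. Let $\alpha\ge1$ and $d=(a\alpha)^\gamma$. Then
\begin{enumerate}
\item every set of weight at most $\alpha r$ has nullity at most $d$, and
\item at most $(m+1)^d$ cyclic sets, and in particular at most $(m+1)^d$ circuits, have
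weight at most $\alpha r$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:minor}
Fix a prime $p$, a proper minor-closed subclass of the $\GF(p)$-representable matroids,
and $\alpha\ge1$. In every positively weighted $m$-element matroid of the class, only
$m^{O(1)}$ circuits have weight at most $\alpha$ times the minimum.
\end{corollary}

For regular matroids our exponent is worse than those of~\cite{GV,CCZ26,Str26}. The gain
is in the class of matroids.

\section{Isolation via Sparse Vectors: Proof of Theorem~\ref{thm:isolation}}

We use the scheme of~\cite{FGT16,GTV}, in which the minimizing face is refined in rounds.
The first claim is their way of combining the rounds.

\begin{claim}\label{cla:refine}
Let $w\in\Z^m$ have minimizing face $F$ in $P(\B)$, and let $w'\in\{0,\dots,H-1\}^m$.
Then the minimizing face of $mHw+w'$ in $P(\B)$ is the minimizing face of $w'$ in $F$.
\end{claim}

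\begin{proof}
At a vertex outside $F$, the value of $\ip{mHw}{x}$ exceeds its minimum by at least $mH$.
At every vertex, $0\le\ip{w'}{x}<mH$.
\end{proof}

In one round we must remove many small subspaces from $V_F$. This takes several linear
forms. We merge them into one polynomially bounded weight function with the
random-combination argument of Chari, Rohatgi, and Srinivasan~\cite{CRS95} and of Klivans
and Spielman~\cite{KS01}.

\begin{lemma}\label{lem:round}
Let $1\le d\le m$ and $H=4m^9$. One can construct a set $W_0\subseteq\{0,\dots,H-1\}^m$
of size $m^{O(d^2)}$ with the following property. Let $F\subseteq\R^m$ be a $0/1$
polytope, and let $\mathcal U$ be a collection of at most $m^d$ rational subspaces of
dimension at most $d$. Then some $w'\in W_0$ has a minimizing face $F'$ in $F$ with
$V_{F'}\cap U=\{0\}$ for all $U\in\mathcal U$.
\end{lemma}

\begin{proof}
Choose a prime $q$ with $m^2<q\le2m^2$. For $t\in\{0,\dots,q-1\}$, let
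\[
z_t=(1,t,t^2,\dots,t^{m-1})\bmod q\ \in\{0,\dots,q-1\}^m .
\]
Put $n=d^2$ and $R=nmq$. Let $W_0$ consist of all sums $\sum_{j=1}^n r_jz_{t_j}$ with
$r_j\in\{1,\dots,R\}$. There are at most $(qR)^n=m^{O(d^2)}$ of them, and their entries
are less than $nRq\le H$.

We first choose the $t_j$. A nonzero rational subspace $U$ contains an integer vector $v$
whose entries have greatest common divisor $1$. Modulo $q$, the expression $\ip{z_t}{v}$
is a nonzero polynomial in $t$ of degree less than $m$. Hence a uniformly random $z_t$ is
orthogonal to $U$ with probability less than $1/m$, and $d$ independent choices are all
orthogonal to $U$ with probability less than $m^{-d}$. By the union bound, there are $d$
vectors $z_t$ such that intersecting with their orthogonal complement lowers the
dimension of every nonzero $U\in\mathcal U$. The intersections are again rational, so we
can repeat this step. After $d$ steps we have $t_1,\dots,t_n$ such that
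\begin{equation}\label{eq:injective}
\text{no nonzero vector of any $U\in\mathcal U$ is orthogonal to all of
$z_{t_1},\dots,z_{t_n}$.}
\end{equation}

Now choose $r_1,\dots,r_n$ uniformly and independently, and let $w'=\sum_jr_jz_{t_j}$.
Fix $j$ and all $r_i$ with $i\ne j$. As a function of a real variable $r_j$, the value
$\min_{x\in F}\ip{w'}{x}$ is a minimum of affine functions, one for each vertex $x$. Their
slopes $\ip{z_{t_j}}{x}$ lie in $\{0,\dots,mq-1\}$, so this concave function has fewer
than $mq$ breakpoints. If two minimizing vertices have different slopes, then $r_j$ is a
breakpoint. This happens with probability less than $mq/R=1/n$.

Hence, for some choice of $r_1,\dots,r_n$, each function $\ip{z_{t_j}}{x}$ is constant on
$F'$. Then $V_{F'}$ is orthogonal to every $z_{t_j}$, and~\eqref{eq:injective} finishes
the proof.
\end{proof}

To prove Theorem~\ref{thm:isolation}, we may assume $d\le m$, because every subspace is
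$(\alpha,m)$-thin. Let $p=\lfloor\log_\alpha m\rfloor+1$. The list consists of all
vectors $w_p$ that arise from
\[
w_0=0,\qquad w_i=mHw_{i-1}+w_i'\quad\text{with } w_i'\in W_0\quad(1\le i\le p).
\]
It has at most $|W_0|^p$ entries, and its weights are less than $(mH)^p$. These are the
required bounds. Let $F_i$ be the minimizing face of $w_i$ in $P(\B)$.

\begin{claim}
One can choose $w'_1,\dots,w'_p$ so that $g(V_{F_i})\ge\alpha^i$ for $0\le i\le p$.
\end{claim}

\begin{proof}
The case $i=0$ is trivial. Let $i\ge1$ and $V=V_{F_{i-1}}$. If $V=\{0\}$, any $w_i'$ will
do. Otherwise, apply Lemma~\ref{lem:round} to $F_{i-1}$ and the subspaces $V[S]$ with
$S\in\cS_\alpha(V)$. This is allowed because $V$ is rational and $(\alpha,d)$-thin. Let
$w'_i$ be the resulting vector. By Claim~\ref{cla:refine}, the face $F'$ of the lemma is
$F_i$. Every $v\in V$ with $|\supp(v)|\le\alpha\,g(V)$ lies in one of the chosen
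subspaces. As $V_{F_i}\subseteq V$, it follows that
$g(V_{F_i})>\alpha\,g(V)\ge\alpha^i$.
\end{proof}

Since $\alpha^p>m$, the claim gives $V_{F_p}=\{0\}$. So $F_p$ is a vertex, which proves
Theorem~\ref{thm:isolation}.

\section{Number of Sparse Vectors in Kernels: Proof of Theorem~\ref{thm:kernel}}

We deduce Theorem~\ref{thm:kernel} from Theorem~\ref{thm:matroid} and the following
result of Dadush, Eisenbrand, Pinchasi, Rothvoss, and Singer.

\begin{theorem}[\cite{DEPRS}]\label{thm:deprs}
A simple complex-representable matroid of rank $k\ge3$ with no $U_{2,\ell}$ minor has at
most $\ell k^4/4$ elements.
\end{theorem}

Let $A$ be $\ell$-line-free and $V=\ker A$. All minors of $M(A)$ and of its dual are
real-representable. Those that are simple and have rank $1$ or $2$ have fewer than $\ell$
elements. Together with Theorem~\ref{thm:deprs}, this shows that $M(A)$ has growth
$(\ell,4)$.

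The circuits of $M(A)$ are the minimal supports of nonzero vectors in $V$. So the
smallest circuit has size $g(V)$. The support of any $v\in V$ is cyclic, since each of
its columns is spanned by the others. Also, $\dim V[S]=\nu(S)$ for every $S$. Thus part~1
follows from Theorem~\ref{thm:matroid} with unit weights and $r=g(V)$, using
$m+1\le m^2$.

For part~2, delete redundant rows of $A$. By Cramer's rule, every circuit supports an
integer kernel vector with entries at most $\Delta$ in absolute value. Hence
$\lambda\le\Delta\,g(V)$. A lattice vector $v$ with $\|v\|_1\le\alpha\lambda$ therefore
has its support $S$ in $\cS_{\alpha\Delta}(V)$, and its entries are at most
$\alpha\Delta m$ in absolute value. Since $A$ is $(2\Delta+2)$-line-free, part~1 shows
that $V$ is $(\alpha\Delta,d)$-thin with $d=(\Delta\alpha)^{O(1)}$. For each such $S$, a
fixed set of at most $d$ coordinates determines a vector of $V[S]$. So the number of
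vectors $v$ is at most $m^d(2\alpha\Delta m+1)^d=m^{(\Delta\alpha)^{O(1)}}$.

\section{Proof Overview of Theorems~\ref{thm:matroid} and~\ref{thm:xc}}

\subsection*{Counting circuits without a decomposition}

Suppose that all circuits have weight at least $r$. We first show that a set of weight
$\beta r$ has nullity polynomial in $\beta$. If its nullity were larger, contracting all
but a small random part of a basis would leave a minor that is too dense. This step is
close to an argument of Davies, Hatzel, Knauer, McCarty, and Ueckerdt~\cite{DHKMU}, who
bound girth by combining growth rates with Haussler's packing lemma. In the language of
codes, it is a quantitative form of the absence of asymptotically good codes, which
Nelson and van Zwam~\cite{NvZ} derived from matroid structure theory.

The second step turns this local bound into a global count. Suppose that the
near-shortest circuits shatter a set $D$. Then $t\approx\log_2|D|$ of them already
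distinguish all elements of $D$, as in Assouad's bound on the dual VC
dimension~\cite{Ass83}. Their union has weight at most $\alpha tr$, so its nullity is
polynomial in $t$. The dual matroid thus has a minor of rank polynomial in $t$ with about
$2^t$ points. The growth condition forces $t$ to be bounded. Hence the VC dimension is
bounded, and there are only polynomially many near-shortest circuits.

\subsection*{Keeping the weights small}

Claim~\ref{cla:refine} multiplies the weights by a polynomial in each round, so that no
later round can undo an earlier one. To get polynomial weights we give up this guarantee.
We multiply by only a polylogarithmic factor and allow the optimum to move.

Progress is measured by a potential $\Phi(w)$, the expected drop of the optimal value when
a pseudorandom sign vector is added to $w$. It is at most $m$, and it is at least $1/4$
whenever there is a tie. A sum of $T$ independent sign vectors has typical size only
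$\sqrt T$. We show that a linear program with few inequalities cannot exploit this sum
more than a single sign vector scaled by about $\sqrt T\log(mN)$. On the other hand, the
drop caused by the sum is the total of $T$ successive potentials. So at a random
intermediate time the potential has shrunk by a factor of about $\sqrt T/\log(mN)$.

Sums of many steps of limited independence have been used in pseudorandom generators by
Kane~\cite{Kan11} and by Chattopadhyay, Hatami, Hosseini, and Lovett~\cite{CHHL}. Our
comparison inequality uses Yannakakis's factorization of the slack~\cite{Yan91}, and
tests it against a low-degree function, as is done in lower bounds for linear
programs~\cite{CLRS}.

\paragraph{Organization of the rest of the paper.}
Section~\ref{sec:matroids} collects the facts on matroids and set systems that we need.
Section~\ref{sec:circuits} proves Theorem~\ref{thm:matroid} and
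Corollary~\ref{cor:minor}. Section~\ref{sec:xc} proves Theorem~\ref{thm:xc} and can be
read on its own.

\section{Matroids and Set Systems}\label{sec:matroids}

\subsection{Matroid preliminaries}

We follow Oxley~\cite{Oxl}. The dual of $M$ is $M^*$, the restriction to $S$ is $M|S$,
and the contraction of $S$ is $M/S$. If $I$ is independent, then a set $J$ disjoint from
$I$ is independent in $M/I$ exactly when $I\cup J$ is independent in $M$. A matroid is
\emph{simple} if all sets of size at most two are independent.

\begin{fact}\label{fac:dual}
Let $S\subseteq E$. The matroid $Q=(M|S)^*$ is a minor of $M^*$ of rank $\nu(S)$. The
circuits of $M$ contained in $S$ are the complements in $S$ of the hyperplanes of $Q$.
\end{fact}

\begin{claim}\label{cla:dual}
Let $M$ have growth $(a,c)$, and let $S\subseteq E$.
\begin{enumerate}
\item If $\nu(S)=2$, then $S$ contains at most $a2^c$ circuits.
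\item Let $D\subseteq S$. Suppose that each element of $D$ lies in a circuit of $M|S$,
and that for any two elements of $D$ some circuit of $M|S$ contains exactly one of them.
Then $|D|\le a\,\nu(S)^c$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $Q$ be as in Fact~\ref{fac:dual}. If $Q$ has rank two, its hyperplanes correspond to
the elements of its simplification. This gives part~1. A loop of $Q$ lies in every
hyperplane, and parallel elements of $Q$ lie in the same hyperplanes. So in part~2 the
matroid $Q|D$ is a simple minor of $M^*$ of rank at most $\nu(S)$.
\end{proof}

The following form of the Growth Rate Theorem is needed only for
Corollary~\ref{cor:minor}.

\begin{theorem}[Geelen, Kung, and Whittle~\cite{GKW}]\label{thm:growth}
Every minor-closed class of matroids satisfies one of the following: there is a constant
$a$ such that its simple rank-$k$ members have at most $ak^2$ elements; it contains all
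$\GF(q)$-representable matroids for some prime power $q$; or it contains all simple
matroids of rank two.
\end{theorem}

\subsection{VC dimension}

A family $\cZ\subseteq2^E$ \emph{shatters} a set $D$ if every subset of $D$ equals
$Z\cap D$ for some $Z\in\cZ$.

\begin{lemma}[Sauer~\cite{Sau72}, Shelah~\cite{She72}]\label{lem:sauer}
If every set shattered by $\cZ$ has size at most $d$, then
$|\cZ|\le\sum_{i\le d}\binom mi\le(m+1)^d$.
\end{lemma}

\section{A Bound on Near-shortest Circuits under Polynomial Growth: Proof of
Theorem~\ref{thm:matroid}}\label{sec:circuits}

Let $M$, $w$ and $r$ be as in Theorem~\ref{thm:matroid}. The notation $O_c(\cdot)$ hides
factors that depend only on $c$.

\subsection{Light sets have small nullity}

\begin{lemma}\label{lem:nullity}
If $\beta\ge1$ and $w(S)\le\beta r$, then $\nu(S)=O_c(a^3\beta^{2c})$.
\end{lemma}

\begin{proof}
Let $B$ be a basis of $M|S$, so that $|S\setminus B|=\nu(S)$. Let $Y$ be the set of
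elements of $S\setminus B$ of weight at most $r/4$, and let $k=|Y|$. At most $4\beta$
elements of $S$ are heavier than $r/4$, so $\nu(S)\le k+4\beta$. It remains to bound $k$,
and we may assume $k\ge2$.

Let $\cC$ be the set of circuits contained in $B\cup\{e,f\}$ for some distinct
$e,f\in Y$. Each set $B\cup\{e,f\}$ has nullity two. By Claim~\ref{cla:dual},
\[
1\le|\cC|\le y,\qquad\text{where } y:=a2^ck^2 .
\]
Every $C\in\cC$ has $w(C\cap B)\ge r-2\cdot r/4=r/2$, while $w(B)\le\beta r$. Draw
$s=\lfloor2\beta\ln y\rfloor+1$ elements of $B$ independently, each with probability
proportional to its weight. A fixed $C\in\cC$ is missed with probability at most
$\exp(-s/(2\beta))<1/y$. Hence there is a set $R\subseteq B$ with $|R|\le s$ that meets
every circuit in $\cC$.

For distinct $e,f\in Y$, the set $(B\setminus R)\cup\{e,f\}$ now contains no circuit.
Therefore the minor $(M/(B\setminus R))|Y$ is simple. Its rank is at most $|R|$, because
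$B$ spans $Y$. The growth condition gives $k\le as^c$.

Finally, $\ln y\le4c\,y^{1/(4c)}$, so $s\le9c\beta\,y^{1/(4c)}$. Thus
\[
k\le a\,(9c\beta)^c\,(a2^c)^{1/4}\,k^{1/2},
\]
and so $k=O_c(a^{5/2}\beta^{2c})$.
\end{proof}

\subsection{Light cyclic sets have small VC dimension}

Let $\cZ$ be the family of cyclic sets of weight at most $\alpha r$.

\begin{lemma}\label{lem:vc}
If $\cZ$ shatters $D$, then $|D|=O_c(a^{6c+2}\alpha^{4c^2})$.
\end{lemma}

\begin{proof}
Let $n=|D|\ge1$ and $t=\lceil\log_2(n+1)\rceil$. Label the elements of $D$ by distinct
nonzero strings in $\{0,1\}^t$. For $1\le i\le t$, choose $Z_i\in\cZ$ so that $Z_i\cap D$
consists of the elements whose label has a $1$ in position $i$. Let
$S=Z_1\cup\dots\cup Z_t$. Then $D\subseteq S$ and $w(S)\le\alpha tr$.

Each element of $D$ lies in some $Z_i$, and hence in a circuit of $M|S$. For any two
elements of $D$, some $Z_i$ contains exactly one of them. As $Z_i$ is cyclic, so does some
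circuit inside $Z_i$. By Claim~\ref{cla:dual} and Lemma~\ref{lem:nullity} with
$\beta=\alpha t$,
\[
n\le a\,\nu(S)^c=O_c\bigl(a^{3c+1}\alpha^{2c^2}t^{2c^2}\bigr).
\]
Since $t^{2c^2}=O_c(\sqrt n)$, we get $\sqrt n=O_c(a^{3c+1}\alpha^{2c^2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
We have $a\alpha\ge2$. So for $\gamma$ large enough in terms of $c$, the number
$d=(a\alpha)^\gamma$ exceeds both the bound of Lemma~\ref{lem:nullity} with
$\beta=\alpha$ and the bound of Lemma~\ref{lem:vc}. Part~1 is then immediate, and part~2
follows from Lemma~\ref{lem:sauer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
The class does not contain $U_{2,p+2}$. It does not contain all $\GF(q)$-representable
matroids for any $q$. For $q=p$ this is the assumption, and for $q\ne p$ the projective
plane over $\GF(q)$ is not representable over $\GF(p)$. So the first case of
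Theorem~\ref{thm:growth} holds. The same argument applies to the class of duals. Hence
all members have growth $(a,2)$ for one constant $a$, and Theorem~\ref{thm:matroid}
applies.
\end{proof}

\section{Polynomial Weights via Extended Formulations: Proof of
Theorem~\ref{thm:xc}}\label{sec:xc}

Let $P=P(\B)$ have a description~\eqref{eq:ef} with $N$ inequalities. For
$\omega\in\R^m$, write $\opt(\omega)=\min_{x\in P}\ip{\omega}{x}$. This function is concave
and positively homogeneous.

Let $K\ge2$ be an integer, to be fixed at the end. Let $k$ be the least even integer with
$2^k\ge16Nm(K+1)$, so that $k\ge4$. Put
\[
T=4k^2K^2,\qquad \Lambda=2k\sqrt T=4k^2K,\qquad \eta=Nm(K+1)\,2^{-k}.
\]
Then $T/\Lambda=K$ and $\eta\le1/16$.

Let $u\in\{-1,1\}^m$ be a random vector with uniform, $k$-wise independent coordinates.
We use the standard sample space: evaluate a uniformly random polynomial of degree less
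than $k$ over $\GF(2^{\lceil\log_2m\rceil})$ at $m$ distinct points, and keep one bit of
each value. It has at most $(2m)^k$ points. Note that $\Ex u=0$ and
$\Ex uu^{\mathsf T}=I$.

\subsection{Comparing two perturbations}

We need two standard facts. The first is one direction of Yannakakis's
theorem~\cite{Yan91}.

\begin{fact}\label{fac:slack}
There are nonnegative functions $f_1,\dots,f_N$ on $\R^m$ and $h_1,\dots,h_N$ on $P$ such
that
\[
\ip{\omega}{x}-\opt(\omega)=\sum_{i=1}^Nf_i(\omega)\,h_i(x)
\qquad\text{for all }\omega\in\R^m,\ x\in P.
\]
\end{fact}

\begin{proof}
For each $x\in P$, fix a witness $y$ in~\eqref{eq:ef} and let $h(x)=Cx+Dy-b\ge0$. By
linear programming duality, for each $\omega$ there are $f=f(\omega)\ge0$ and $z$ with
\[
C^{\mathsf T}f+C'^{\mathsf T}z=\omega,\qquad
D^{\mathsf T}f+D'^{\mathsf T}z=0,\qquad
\ip{f}{b}+\ip{z}{b'}=\opt(\omega).
\]
Adding the zero term $\ip{z}{C'x+D'y-b'}$ to $\ip{f}{h(x)}$ gives
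$\ip{\omega}{x}-\opt(\omega)$.
\end{proof}

The second is a moment version of the level-$1$ inequality (see~\cite{OD14}). Maxima are
taken over the finitely many values of the random vector.

\begin{fact}\label{fac:level1}
Let $X$ be a sum of $n\ge1$ independent copies of $u$, and let $f\ge0$ be a function of
$X$. Then
\[
\|\Ex[fX]\|_2\le\sqrt{kn}\,(\Ex f)^{1-1/k}(\max f)^{1/k}.
\]
\end{fact}

\begin{proof}
Let $\theta$ be a unit vector. The $mn$ signs that make up $X$ are $k$-wise independent.
So the $k$-th moment of $\ip{\theta}{X}$ is the same as for fully independent signs, and
by Khintchine's inequality it is at most $(kn)^{k/2}$. As $k$ is even, H\"older's
inequality gives
\[
\Ex[f\ip{\theta}{X}]\le\sqrt{kn}\,\bigl(\Ex f^{k/(k-1)}\bigr)^{1-1/k}.
\]
Now use $f^{k/(k-1)}\le f\cdot(\max f)^{1/(k-1)}$ and maximize over $\theta$.
\end{proof}

The next lemma is the only place where the extended formulation is used.

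\begin{lemma}[Comparison]\label{lem:compare}
Let $X$ be a sum of $T$ independent copies of $u$. For every $w\in\R^m$,
\[
\Ex\opt(w+X/\Lambda)\ \ge\ \Ex\opt(w+u)-\eta .
\]
\end{lemma}

\begin{proof}
Take $u$ independent of $X$. Let $x=x(X)$ be a vertex that minimizes $w+X/\Lambda$, and
define
\[
\sigma=\ip{w+u}{x}-\opt(w+u).
\]
If $x'$ is a vertex that minimizes $w+u$, then the optimality of $x$ gives
\begin{equation}\label{eq:sigma}
\sigma=\ip{w+u}{x-x'}\le\ip{u-X/\Lambda}{x-x'}\le m(K+1)=:G .
\end{equation}

We compute two expectations. Since $u$ has mean zero and is independent of $x$,
\[
\Ex\sigma=\Ex\ip{w}{x}-\Ex\opt(w+u).
\]
In $\Ex[\sigma\ip{u}{X}]$, the term $\ip{w}{x}$ contributes zero because $\Ex u=0$, and the
term $\opt(w+u)$ contributes zero because $\Ex X=0$. Using $\Ex uu^{\mathsf T}=I$, we get
\[
\Ex[\sigma\ip{u}{X}]=\Ex[\ip{u}{x}\ip{u}{X}]=\Ex\ip{X}{x}.
\]
Together these give
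\begin{equation}\label{eq:identity}
\Ex\Bigl[\sigma\Bigl(1+\frac{\ip{u}{X}}{\Lambda}\Bigr)\Bigr]
=\Ex\opt(w+X/\Lambda)-\Ex\opt(w+u).
\end{equation}

It remains to bound the left side from below. By Fact~\ref{fac:slack}, $\sigma$ is a sum
of $N$ products $fh$, where $f\ge0$ depends only on $u$ and $h\ge0$ depends only on $X$.
Consider one such product. By independence, the maxima of $f$ and $h$ can be attained
simultaneously. So~\eqref{eq:sigma} implies $\max f\cdot\max h\le G$. Let
$\mu=\Ex f\cdot\Ex h$. By the Cauchy--Schwarz inequality and Fact~\ref{fac:level1} with
$n=1$ and $n=T$, the product contributes
\[
\mu+\frac{\ip{\Ex[fu]}{\Ex[hX]}}{\Lambda}
\ \ge\ \mu-\frac{k\sqrt T}{\Lambda}\,\mu^{1-1/k}G^{1/k}
\ =\ \mu-\tfrac12\,\mu^{1-1/k}G^{1/k}
\]
to the left side of~\eqref{eq:identity}. If $\mu\ge2^{-k}G$, the last expression is
nonnegative. If $\mu<2^{-k}G$, it is at least $-\tfrac12\,2^{-(k-1)}G=-2^{-k}G$. Summing
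over the $N$ products gives the lower bound $-N2^{-k}G=-\eta$.
\end{proof}

\subsection{A potential that detects ties}

For $w\in\Z^m$, define
\[
\Phi(w)=\opt(w)-\Ex\opt(w+u).
\]

\begin{claim}\label{cla:tie}
We have $0\le\Phi(w)\le m$. If $w$ is not isolating, then $\Phi(w)\ge1/4$.
\end{claim}

\begin{proof}
The lower bound is Jensen's inequality. The upper bound holds since $\ip{u}{x}\ge-m$ on
$P$. Suppose that two distinct vertices $x,y$ minimize $w$, and let $Z=\ip{u}{x-y}$. Then
\[
\opt(w+u)\le\opt(w)+\min\{\ip{u}{x},\ip{u}{y}\}
=\opt(w)+\tfrac12\ip{u}{x+y}-\tfrac12|Z| ,
\]
so $\Phi(w)\ge\tfrac12\Ex|Z|$. By $4$-wise independence, $\Ex Z^2=\|x-y\|_2^2\ge1$ and
$\Ex Z^4\le3(\Ex Z^2)^2$. H\"older's inequality now gives
$\Ex|Z|\ge(\Ex Z^2)^{3/2}/(\Ex Z^4)^{1/2}\ge1/\sqrt3>1/2$.
\end{proof}

One \emph{round} acts on a weight vector $w$ as follows. Draw independent copies
$u_1,\dots,u_T$ of $u$ and an independent uniform $t\in\{0,\dots,T-1\}$. Return
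\[
w^+=\Lambda w+u_1+\dots+u_t .
\]

\begin{claim}\label{cla:drop}
For every $w\in\Z^m$, we have $\Ex\Phi(w^+)\le(\Phi(w)+\eta)/K$.
\end{claim}

\begin{proof}
Let $X_j=u_1+\dots+u_j$, with $X_0=0$. Since $u_{j+1}$ is independent of $X_j$,
\[
\Ex\Phi(\Lambda w+X_j)=\Ex\opt(\Lambda w+X_j)-\Ex\opt(\Lambda w+X_{j+1}).
\]
The average over $0\le j<T$ telescopes. By homogeneity and Lemma~\ref{lem:compare},
\[
\Ex\Phi(w^+)
=\frac{\opt(\Lambda w)-\Ex\opt(\Lambda w+X_T)}{T}
=\frac{\Lambda}{T}\bigl(\opt(w)-\Ex\opt(w+X_T/\Lambda)\bigr)
\le\frac{\Phi(w)+\eta}{K}.\qedhere
\]
\end{proof}

\subsection{The weight construction}

Let $p=\lceil\log_K(16m)\rceil$. Start from $w_0=(2K,\dots,2K)$ and apply $p$ independent
rounds to obtain $w_p$. The list has one entry $w_p$ for each outcome of the random
choices. All outcomes are equally likely, and the list does not depend on $P$.

By Claims~\ref{cla:tie} and~\ref{cla:drop},
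\[
\Ex\Phi(w_p)\le\frac{m}{K^p}+\eta\sum_{j=1}^pK^{-j}\le\frac1{16}+\frac1{16}=\frac18 .
\]
By Markov's inequality, $\Phi(w_p)\ge1/4$ with probability at most $1/2$. So by
Claim~\ref{cla:tie}, at least half of the entries are isolating. The following claim
completes the proof of Theorem~\ref{thm:xc}.

\begin{claim}
For a suitable $K$, the weights are positive integers of size
$O(m^{1+\varepsilon}\tau^{2+4/\varepsilon})$, and the list has
$2^{O(\tau^{3+4/\varepsilon}\log^2m)}$ entries.
\end{claim}

\begin{proof}
Recall that $\tau=\log_2(2mN)\ge2$. Let $K=\lceil(c_0\tau)^{2/\varepsilon}\rceil$ for a
constant $c_0\ge1$. Then $K\ge2$ and
\[
k\le\tau+5+\log_2(K+1)\le\tau+7+\tfrac2\varepsilon\log_2(c_0\tau).
\]
Choose $c_0=c_0(\varepsilon)$ so large that the right side is at most $c_0\tau/2$ for all
$\tau\ge2$. Then $4k^2\le K^\varepsilon$, and so $\Lambda\le K^{1+\varepsilon}$.

Each coordinate of $w_p$ is an integer that differs from $2K\Lambda^p$ by at most
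\[
(T-1)(1+\Lambda+\dots+\Lambda^{p-1})<2T\Lambda^{p-1}=2K\Lambda^p .
\]
So it is positive. As $K^p\le16mK$, it is less than
\[
4K\Lambda^p\le4K(16mK)^{1+\varepsilon}
=O(m^{1+\varepsilon}K^{2+\varepsilon})
=O(m^{1+\varepsilon}\tau^{2+4/\varepsilon}).
\]

One round has at most $T(2m)^{kT}$ outcomes, and $p=O(\log m)$. Hence the logarithm of the
size of the list is
$O(pkT\log m)=O(k^3K^2\log^2m)=O(\tau^{3+4/\varepsilon}\log^2m)$.
\end{proof}

\end{document}
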